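\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\usepackage{theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
{\theorembodyfont{\rm}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bE}{{\bf E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sN}{{\mathbb N}}
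\newcommand{\sQ}{{\mathbb Q}}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\qed}{\rule{1ex}{1ex}}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill\qed\par\medskip}

\begin{document}
\title{Spatial discretization of Cuntz algebras:\\ the full sequence algebra and all its restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roch described the $C^*$-algebra generated by the finite sections $P_nAP_n$ of the operators in the Cuntz algebra $\cO_N$ when $n$ runs through the powers of $N$. We describe it when $n$ runs through all positive integers, or through an arbitrary subsequence $\eta$. The result extends to the algebra generated by all Cuntz algebras and the Toeplitz algebra together, and it yields a stability criterion for every $\eta$. For $\cO_N$, the restricted algebra is fractal exactly when $\eta$ converges $N$-adically. Modulo zero sequences, we find all its closed ideals and show that the set of $N$-adic partial limits of $\eta$, with $0$ adjoined, is a complete isomorphism invariant. The joint discretization of $\cO_3$ and $\cO_5$ gives a fractal algebra whose quasicommutator ideal is simple but not AF, which answers a question of Roch.
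\end{abstract}

\section{Introduction} \label{s1}
A $C^*$-algebra which contains a non-unitary isometry has no faithful and asymptotically multiplicative matrix models. If it acts on a Hilbert space with a distinguished basis, one can nevertheless cut its elements down to finite matrices. The sequences so obtained generate a new algebra, and this algebra governs the asymptotic behavior of the matrices.

We work on $l^2(\sZ^+)$ with its standard basis $(e_k)_{k\ge0}$ and write $P_n$ for the orthogonal projection onto the span of $e_0,\ldots,e_{n-1}$. Given a $C^*$-algebra $\cB$ of operators on this space, let $\cS(\cB)$ be the $C^*$-algebra generated by the matrix sequences $(P_nAP_n)_{n\ge1}$ with $A\in\cB$. Keeping only the entries with numbers $\eta(1)<\eta(2)<\ldots$ gives the restricted algebra $\cS_\eta(\cB)$. One wants to know which of its sequences are {\em stable}, i.e., eventually invertible with uniformly bounded inverses. One also wants to know if the algebra is {\em fractal}, i.e., if each subsequence determines the whole sequence up to a sequence tending to zero. Both questions have classical answers for the Toeplitz algebra, which is generated by the shift $V:e_k\mapsto e_{k+1}$; see \cite{BSi,HRS}.

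The Cuntz algebra $\cO_N$ of \cite{Cun}, where $N\ge2$, acts on $l^2(\sZ^+)$ through the isometries
\[
S_{N,i}:e_k\mapsto e_{Nk+i},\qquad 0\le i<N.
\]
Its discretization was initiated by Roch \cite{R1}. He noticed that $\cS(\cO_N)$ is not fractal and therefore passed to $\eta(n)=N^n$. His main theorem \cite[Theorem 6.8]{R1} identifies this restriction, modulo zero sequences, with an algebra $\cT_N$ of stratified Toeplitz operators. It implies fractality and a stability criterion along the powers of $N$. The subject is taken up again in \cite{R2}, and \cite{R3} raises the general problem of finding all fractal restrictions of a given algebra. To our knowledge, the structure of $\cS(\cO_N)$ itself and of its other restrictions has not been determined.

We shall determine it, and we do so in a wider setting. Throughout, $M$ is a multiplicatively closed set of positive integers with $1\in M\ne\{1\}$, and
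\[
\cO_M:=C^*(S_{p,i}:p\in M,\ 0\le i<p),\qquad \cA_M:=C^*(\cO_M,V).
\]
If $M$ consists of the powers of $N$, then $\cO_M=\cO_N$. In this case $\cA_M$ contains the extended Cuntz algebra of \cite[Section 7]{R1} and the slant Toeplitz operators $S_{N,0}^*T(c)$ with continuous $c$. For $M=\sN$, the algebra $\cA_M$ contains all Cuntz algebras at once, and also the multiplicative Toeplitz operators with continuous symbol.

The parameter which controls the finite sections is the position of $n$ in the compact ring $\sZ_M$ of $M$-adic integers. For each $x\in\sZ_M$ we construct an explicit representation $W_x$ of $\cS(\cA_M)$. Our main result, Theorem \ref{main}, says that the strong limit and the $W_x$, with $x$ running through the set $X_\eta$ of partial limits of $\eta$, describe $\cS_\eta(\cA_M)$ faithfully modulo zero sequences. It also identifies the ideal of compact sequences and the quotient by this ideal. For the Cuntz algebra we obtain in particular the following.
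\begin{itemize}
\item A sequence $\bA\in\cS(\cO_N)$ is stable along $\eta$ if and only if $W_x(\bA)$ is invertible for all $x\in X_\eta$. This includes the full sequence $\eta(n)=n$.
\item If any subsequence of $\bA$ is stable, then $\bA$ is stable along all multiples of some power of $N$.
\item $\cS_\eta(\cO_N)$ is fractal if and only if $X_\eta$ is a single point.
\item Modulo zero sequences, $\cS_\eta(\cO_N)$ and $\cS_\zeta(\cO_N)$ are isomorphic if and only if $X_\eta\cup\{0\}=X_\zeta\cup\{0\}$.
\end{itemize}
So there is a continuum of non-isomorphic fractal restrictions, and Roch's theorem describes the one with $X_\eta=\{0\}$.

Section \ref{s2} fixes the notation. In Section \ref{s3} we construct the homomorphisms and an ideal of $\cS(\cA_M)$. Section \ref{s4} contains the main theorem and its consequences for stability, fractality, spectra and singular values. Section \ref{s5} gives the sharper results which hold for $\cO_M$, and it ends with the question posed in \cite[Section 6.4]{R1}.

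Several of our tools have a history. Splitting the problem between an ideal and a quotient is the lifting strategy of \cite{HRS,R1}. The $W_x(\bA)$ are limit operators in spirit, and localization by F\o lner sets is a standard device of limit operator theory. That theory gives very general criteria in terms of {\em all} limit operators; see \cite{RaR,SW}. What is special here is that two explicit operators suffice once $x$ is fixed. Arithmetic conditions on $\eta$ are also known from block Toeplitz operators \cite{R3} and from operators with almost periodic diagonals \cite{EZ}.

\section{Preliminaries on sequence algebras} \label{s2}
\subsection{Stability, compactness and fractality}
The notions in this subsection are taken from \cite{HRS,R1,R2}. The bounded sequences $\bA=(A_n)$ with $A_n\in\sC^{n\times n}$ form a $C^*$-algebra $\cF$. We need two of its closed ideals: the ideal $\cG$ of sequences with $\|A_n\|\to0$, and the closure $\cK$ of the set of sequences of bounded rank. The norm of $\bA+\cG$ is $\limsup\|A_n\|$, and stability is the same as invertibility modulo $\cG$. Elements of $\cK$ are called {\em compact}, and sequences which are invertible modulo $\cK$ are called {\em Fredholm}.

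The letters $\eta$ and $\zeta$ always denote strictly increasing sequences in $\sN$. We put $R_\eta\bA:=(A_{\eta(n)})$ and mark images under $R_\eta$ by a subscript $\eta$. The above notions carry over to $\cF_\eta$. A $C^*$-subalgebra of $\cF_\eta$ is fractal if and only if each of its sequences which has a subsequence tending to zero lies in $\cG_\eta$ \cite[Section 3.1]{R2}.

Write $D(A):=(P_nAP_n)$. The strong limit $W(\bA):=\mbox{s-lim}\,A_nP_n$ defines a $^*$-homomorphism from $\cS(\cB)$ onto $\cB$, and likewise on $\cS_\eta(\cB)$. By \cite[Proposition 2.1]{R1}, its kernel is the {\em quasicommutator ideal}, which is generated by the sequences $D(A)D(B)-D(AB)$.

We shall often use the following fact. If $\pi_1,\pi_2$ are unital $^*$-homomorphisms on a $C^*$-algebra and $\ker\pi_1\subseteq\ker\pi_2$, then $\|\pi_2(a)\|\le\|\pi_1(a)\|$, and $\pi_2(a)$ is invertible whenever $\pi_1(a)$ is.

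\subsection{$M$-adic limits}
Let $\sZ_M$ be the projective limit of the rings $\sZ/q\sZ$, where $q\in M$ and $M$ is ordered by divisibility. This compact metrizable ring contains $\sZ$. By a {\em residue class} we mean a set $c+q\sZ_M$ with $q\in M$. The residue classes are open and closed and form a base of the topology. Their characteristic functions span a dense subspace of $C(\sZ_M)$.

Let $x\in\sZ_M$. We say that a statement holds {\em for $n$ near $x$} if there is a $q\in M$ such that it holds for all sufficiently large integers $n\equiv x\pmod q$. The symbol $\lim_{n\to x}$ is understood accordingly, so it includes the requirement $n\to\infty$. The set $X_\eta$ of all partial limits of $\eta$ in $\sZ_M$ is non-empty and closed, and every non-empty closed set arises in this way. For $\eta(n)=n$ one has $X_\eta=\sZ_M$.

\section{The full algebra $\cS(\cA_M)$} \label{s3}
\subsection{Affine maps and words}
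Put $H:=\{p/q:p,q\in M\}$, and let $G$ be the group of all maps
\[
g:\sQ\to\sQ,\quad g(t)=(pt+r)/q\qquad(p,q\in M,\ r\in\sZ).
\]
We write $\iota$ for its identity and $g'\in H$ for the slope of $g$. Being solvable, $G$ is amenable. Define $T_ge_k:=e_{g(k)}$ if $g(k)\in\sZ^+$ and $T_ge_k:=0$ otherwise. Then $T_g^*=T_{g^{-1}}$ and $T_g=S_{q,0}^*V^rS_{p,0}$, where $V^r$ means $(V^*)^{-r}$ if $r<0$. Since $V$ and the $S_{p,i}$ are of the form $T_g$, the $T_g$ generate $\cA_M$.

A {\em word} is a formal product $w=\ell_m\cdots\ell_1$ of letters $P$ and $T_g$ with $\ell_1=\ell_m=P$. A {\em polynomial} is a finite formal linear combination $f=\sum c_ww$ of words. Substituting $P_n$ for $P$ turns $f$ into an $n\times n$ matrix $f_n$. The sequences $(f_n)$ form a dense $^*$-subalgebra of $\cS(\cA_M)$. The {\em Cuntz words}, which involve only $P$, $S_{p,i}$ and $S_{p,i}^*$, give a dense $^*$-subalgebra of $\cS(\cO_M)$ in the same way.

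Let $h_j\in G$ arise from $\ell_j\cdots\ell_1$ on replacing $T_g$ by $g$ and $P$ by $\iota$, and set
\[
g_w:=h_m,\qquad F_w:=\{h_1,\ldots,h_m\},\qquad F_w^P:=\{h_j:\ell_j=P\}.
\]
Both sets contain $\iota$ and $g_w$. Following a basis vector through the word, we get
\begin{equation} \label{word}
w_ne_k=\begin{cases}
e_{g_w(k)}&\text{if $h(k)\in\sZ^+$ for $h\in F_w$ and $h(k)<n$ for $h\in F_w^P$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Words can also be evaluated on the group. Let $\Xi\subseteq\Gamma\subseteq G$. Substitute for $T_g$ the compression to $l^2(\Gamma)$ of the translation $\delta_u\mapsto\delta_{gu}$, and for $P$ the projection onto $l^2(\Xi)$. This turns $f$ into an operator $f[\Gamma,\Xi]$ on $l^2(\Xi)$. The substitution respects sums, products and adjoints, and
\begin{equation} \label{model}
w[\Gamma,\Xi]\delta_u=\begin{cases}
\delta_{g_wu}&\text{if $F_wu\subseteq\Gamma$ and $F_w^Pu\subseteq\Xi$},\\
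0&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{The homomorphisms $W_x$}
For $y=(a,r)\in H\times\sZ$ and $n\in\sZ$ put $y[n]:=\lfloor an\rfloor+r$. The pairs with $0\le y[n]<n$ for large $n$ form the set
\[
Y:=\{(a,r)\in H\times\sZ:a<1\}\cup\{(1,r):r<0\}.
\]
All other pairs satisfy $y[n]\ge n$ for large $n$. Different pairs take different values when $n$ is large.

For $x\in\sZ_M$, let $\Gamma_x$ consist of the maps $g(t)=(pt+r)/q$ in $G$ with $px+r\equiv0\pmod q$. Equivalently, $g(n)\in\sZ$ for $n$ near $x$. For each pair $y=(p/q,r)$ there is exactly one $y_x\in\Gamma_x$ with
\[
y_x(n)=y[n]\quad\mbox{for all integers } n\equiv x\pmod q.
\]
Since elements of $\Gamma_x$ with the same slope differ by an integer, $y\mapsto y_x$ is a bijection from $H\times\sZ$ onto $\Gamma_x$. It takes $Y$ onto
\[
Y_x:=\{g\in\Gamma_x:g'<1,\mbox{ or }g'=1\mbox{ and }g(0)<0\},
\]
and we use it to identify $l^2(Y_x)$ with $l^2(Y)$.

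\begin{prop} \label{pWx}
For each $x\in\sZ_M$ there is a unital $^*$-homomorphism $W_x:\cS(\cA_M)\to L(l^2(Y))$ with
\begin{equation} \label{entries}
\langle W_x(\bA)\delta_y,\delta_z\rangle=\lim_{n\to x}\langle A_ne_{y[n]},e_{z[n]}\rangle\qquad(y,z\in Y).
\end{equation}
It sends $(f_n)$ to $f[\Gamma_x,Y_x]$, and $\|W_x(\bA)\|\le\liminf_{n\to x}\|A_n\|$.
\end{prop}
\begin{pf}
Fix $g\in G$. For $n$ near $x$, the number $g(n)$ lies in $\sZ^+$ if and only if $g\in\Gamma_x$, and it lies in $\{0,\ldots,n-1\}$ if and only if $g\in Y_x$. Comparing (\ref{word}) with (\ref{model}), we find for every word $w$, every $y\in Y$ and $n$ near $x$ that
\begin{equation} \label{local}
w_ne_{y[n]}=\begin{cases}
e_{z[n]}&\text{if }w[\Gamma_x,Y_x]\delta_y=\delta_z,\\
0&\text{if }w[\Gamma_x,Y_x]\delta_y=0.
\end{cases}
\end{equation}
Hence each finite principal submatrix of $f[\Gamma_x,Y_x]$ is a principal submatrix of $f_n$ for $n$ near $x$. This gives $\|f[\Gamma_x,Y_x]\|\le\liminf_{n\to x}\|f_n\|$. So $(f_n)\mapsto f[\Gamma_x,Y_x]$ is a well defined contractive $^*$-homomorphism which satisfies (\ref{entries}). All assertions extend to the closure by continuity.
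\end{pf}

\begin{example}
Let $M$ consist of the powers of $N$, and let $x=\sum_{j\ge0}x_jN^j$ with digits $0\le x_j<N$. For $n$ near $x$ one has $N\lfloor n/N^{j+1}\rfloor=\lfloor n/N^j\rfloor-x_j$. Thus $W_x(D(S_{N,i}))$ annihilates the vectors $\delta_{(1,r)}$ and acts on the others by
\[
\delta_{(N^{-j-1},\,r)}\mapsto\delta_{(N^{-j},\,Nr+i-x_j)},
\]
where a vector whose index is not in $Y$ is read as zero. This is a block shift whose $j$th block is displaced by the $j$th digit of $x$. \hfill\qed
\end{example}

\subsection{A symbol and a trace}
We identify $(a,r)\in H\times\sZ$ with the map $t\mapsto at+r$ in $\Gamma_0$ and set $Y_*:=\{(a,r):a\le1\}$.

\begin{prop} \label{pWs}
There is a unital $^*$-homomorphism $W_*:\cS(\cA_M)\to L(l^2(Y_*))$ which sends $(f_n)$ to $f[\Gamma_0,Y_*]$. For every $x\in\sZ_M$ and every compact operator $K$ on $l^2(Y)$,
\begin{equation} \label{ess}
\|W_*(\bA)\|\le\|W_x(\bA)+K\|.
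\end{equation}
\end{prop}
\begin{pf}
Put $\rho_m(t):=t-m$ and fix $g\in G$. For $m$ near $x$, we have $g\rho_m\in\Gamma_x$ if and only if $g\in\Gamma_0$, and $g\rho_m\in Y_x$ if and only if $g\in Y_*$. Let $\Xi\subset Y_*$ be finite. By (\ref{model}), for $m$ near $x$, the submatrix of $f[\Gamma_0,Y_*]$ over $\Xi$ equals the submatrix of $f[\Gamma_x,Y_x]$ over $\Xi\rho_m$. The sets $\Xi\rho_m$ eventually leave every finite set, so the corresponding submatrices of $K$ tend to zero. Hence $\|f[\Gamma_0,Y_*]\|\le\|W_x((f_n))+K\|$. This shows that $W_*$ is well defined and contractive, and (\ref{ess}) follows by continuity.
\end{pf}

We abbreviate $W_*((f_n))$ to $W_*(f)$. For a word $w$, put
\[
a_w:=\min\{1/h':h\in F_w^P\},\qquad \Omega_w:=\{r\in\sZ:h(r)\in\sZ\mbox{ for all }h\in F_w\}.
\]
The set $\Omega_w$ is periodic with a period in $M$, and (\ref{model}) becomes
\begin{equation} \label{symbol}
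W_*(w)\delta_{(a,r)}=\begin{cases}
\delta_{(g_w'a,\,g_w(r))}&\text{if $a\le a_w$ and $r\in\Omega_w$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
For $f=\sum c_ww$, $a\in[0,1]$ and $r\in\sZ$, let $d_f(a,r)$ be the sum of the $c_w$ over all words with $g_w=\iota$, $a\le a_w$ and $r\in\Omega_w$. On $Y_*$, the function $d_f$ is the diagonal of $W_*(f)$. It is periodic in $r$ and a left continuous step function in $a$. So, for each $(c,r)\in Y_*$, there are $b\in H$ with $b<c$ and $q\in M$ such that
\begin{equation} \label{const}
d_f\mbox{ is constant on }(b,c]\times(r+q\sZ).
\end{equation}

\begin{prop} \label{ptrace}
The limit $\tau(\bA):=\lim_{n\to\infty}\frac1n\operatorname{tr}A_n$ exists for all $\bA\in\cS(\cA_M)$. If $\bA\ge0$ and $W_*(\bA)\ne0$, then $\tau(\bA)>0$.
\end{prop}
\begin{pf}
An affine map other than $\iota$ has at most one fixed point. So (\ref{word}) gives $\langle f_ne_k,e_k\rangle=d_f(k/n,k)$ for all $k<n$, apart from a number of exceptions which is bounded in $n$. Hence the limit exists for polynomials, and by continuity it exists in general.

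For the second assertion we may assume that the diagonal entry of $W_*(\bA)$ at some $(c,r)$ is $1$. Choose $f$ with $\|\bA-(f_n)\|<1/3$, and then $b,q$ as in (\ref{const}). With boundedly many exceptions, $\langle A_ne_k,e_k\rangle>1/3$ for all $k\equiv r\pmod q$ in $(bn,cn]$. The other diagonal entries are non-negative, so $\tau(\bA)\ge(c-b)/(3q)$.
\end{pf}

\subsection{An ideal of compact sequences}
Let $E_{j,k}$ be the matrix unit which sends $e_k$ to $e_j$. As an $n\times n$ matrix it is read as zero unless $0\le j,k<n$. For a residue class $C$ with characteristic function $\chi_C$, put $\bE_C:=(\chi_C(n)E_{n-1,n-1})_{n\ge1}$.

\begin{lemma} \label{lrank}
Every $\bE_C$ lies in $\cS(\cA_M)$. If $0\notin C$, then $\bE_C\in\cS(\cO_M)$. Moreover, $\cG\subset\cS(\cO_M)$.
\end{lemma}
\begin{pf}
Let $C=c+q\sZ_M$ with $1\le c\le q$. Then
\[
\bE_C=\big(D(I)-D(V^*)D(V)\big)\,D(S_{q,c-1}S_{q,c-1}^*).
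\]
If $c<q$, then $B:=S_{q,c}S_{q,c-1}^*$ sends $e_{k-1}$ to $\chi_C(k)e_k$, whence $\bE_C=D(B^*B)-D(B^*)D(B)$.

Now let $c\in\sN$ be arbitrary and choose $q>c$ in $M$. The operator $A:=S_{q,c-1}S_{q,0}S_{q,c-1}^*$ sends $e_{ql+c-1}$ to $e_{q^2l+c-1}$. So the only non-zero entry of $\bE_CD(A)\bE_C$ is $E_{c-1,c-1}$, in position $c$. For $j,k<c$, multiplication by $D(S_{q,j}S_{q,c-1}^*)$ from the left and by $D(S_{q,c-1}S_{q,k}^*)$ from the right turns this entry into $E_{j,k}$. Such sequences span a dense subspace of $\cG$.
\end{pf}

Consider the $C^*$-algebra
\[
\cL:=K(l^2(\sZ^+))\oplus C(\sZ_M,K(l^2(Y))).
\]
Let $\cL^0$ be its dense subalgebra of pairs $(K,L)$ such that the matrices $K$ and $L=(L_{zy})$, with $L_{zy}\in C(\sZ_M)$, have only finitely many non-zero entries. For these pairs set
\[
J(K,L):=\Big(P_nKP_n+\sum_{y,z\in Y}L_{zy}(n)E_{z[n],y[n]}\Big)_{n\ge1},
\]
and let $\cI$ be the closure of $J(\cL^0)+\cG$. Clearly $\cI\subset\cK$.

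\begin{prop} \label{pI}
$\cI$ is a closed ideal of $\cS(\cA_M)$, and $\Theta:\bA\mapsto(W(\bA),\,x\mapsto W_x(\bA))$ maps $\cI$ onto $\cL$. For every $\bA\in\cI$ and every $\eta$,
\begin{equation} \label{norm}
\limsup_{n\to\infty}\|A_{\eta(n)}\|=\max\Big\{\|W(\bA)\|,\ \sup_{x\in X_\eta}\|W_x(\bA)\|\Big\}.
\end{equation}
\end{prop}
\begin{pf}
The algebra $\cA_M$ contains $E_{j,k}=V^j(I-VV^*)(V^*)^k$, so $J(K,0)\in\cS(\cA_M)$. Let $y,z\in Y$. On each residue class $C$ with sufficiently divisible modulus, $y[n]=g(n-1)$ and $z[n]=h(n-1)$ with certain $g,h\in G$. Then $(\chi_C(n)E_{z[n],y[n]})=D(T_h)\bE_CD(T_g^*)$. By Lemma \ref{lrank}, $\cI\subset\cS(\cA_M)$.

Let $w$ be a word. The matrix $w_nE_{j,k}$ does not depend on $n$ when $n$ is large. By (\ref{local}) and compactness, $\sZ_M$ splits into finitely many residue classes on each of which, for large $n$, the vector $w_ne_{z[n]}$ is either always zero or always $e_{u[n]}$ with a fixed $u\in Y$. Hence $(w_n)J(\cL^0)\subseteq J(\cL^0)+\cG$. So $\cI$ is a closed left ideal. It is self-adjoint and therefore two-sided.

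By (\ref{entries}), $\Theta(J(K,L))=(K,L)$. Thus $\Theta$ is a $^*$-homomorphism from $\cI$ into $\cL$ with dense range, and it is onto. For large $n$, the $n$th entry of $J(K,L)$ is the direct sum of $K$ and a copy of $L(n)$, so its norm is $\max\{\|K\|,\|L(n)\|\}$. This proves (\ref{norm}) on a dense subset of $\cI$ and hence on $\cI$.
\end{pf}

\section{The restricted algebras $\cS_\eta(\cA_M)$} \label{s4}
\subsection{The structure theorem}
We can now formulate our main result.

\begin{theo} \label{main}
Let $\eta$ be any strictly increasing sequence in $\sN$.\\[1mm]
$(a)$ Formula $(\ref{norm})$ holds for all $\bA\in\cS(\cA_M)$. Thus
\[
R_\eta\bA+\cG_\eta\mapsto\big(W(\bA),\,(W_x(\bA))_{x\in X_\eta}\big)
\]
is a $^*$-isomorphism from $\cS_\eta(\cA_M)/\cG_\eta$ onto its range.\\[1mm]
$(b)$ For $\bA\in\cS(\cA_M)$, the conditions $R_\eta\bA\in\cK_\eta$, $\bA\in\cI$ and $W_*(\bA)=0$ are equivalent.\\[1mm]
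$(c)$ The mapping in $(a)$ takes the cosets of the compact sequences onto the ideal in the following exact sequence, whose quotient does not depend on $\eta$:
\[
0\to K(l^2(\sZ^+))\oplus C(X_\eta,K(l^2(Y)))\to\cS_\eta(\cA_M)/\cG_\eta\to W_*(\cS(\cA_M))\to0.
\]
\end{theo}

\subsection{Proof of Theorem \ref{main}}
What we still lack is an upper bound for $\|A_n\|$. We obtain it by deleting a bounded number of rows and columns and showing that the remaining matrix is locally a part of $W_*(\bA)$.

\begin{prop} \label{pkey}
For every $\bA\in\cS(\cA_M)$, one has $\|\bA+\cI\|=\|W_*(\bA)\|$.
\end{prop}
\begin{pf}
The operators in $W_x(\cI)$ are compact, so $W_*$ vanishes on $\cI$ by (\ref{ess}). This gives the inequality $\ge$. It suffices to prove the reverse inequality for $\bA=(f_n)$ with a polynomial $f=\sum c_ww$.

Let $\varepsilon>0$. Since $G$ is amenable, there is a finite non-empty set $\Phi\subset G$ with
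\begin{equation} \label{folner}
|\Phi\cap g_w^{-1}\Phi|\ge(1-\varepsilon)|\Phi|
\end{equation}
for all words $w$ occurring in $f$. After a right translation, $\iota\in\Phi$. Put $\Psi:=\Phi\Phi^{-1}$ and $F:=\bigcup_wF_w\Psi$. Then $\iota\in\Phi^{-1}\subseteq\Psi\subseteq F$.

{\em Step 1: Deleting the irregular indices.} Call $k\in\{0,\ldots,n-1\}$ {\em regular} if
\begin{itemize}
\item[(R1)] the numbers $h(k)$, $h\in F$, are non-negative and pairwise different, and
\item[(R2)] whenever $h_1,h_2\in F$ satisfy $h_1'\le h_2'$ and $h_2(k)<n$, then $h_1(k)<n$.
\end{itemize}
Choose $k_0$ such that every $k\ge k_0$ satisfies (R1), as well as $h_1(k)<h_2(k)$ for all $h_1,h_2\in F$ with $h_1'<h_2'$. If such a $k$ violates (R2), then the maps in question have the same slope, and $h_2(k)<n\le h_1(k)$. Hence
\[
0<n-h_2(k)\le h_1(0)-h_2(0).
\]
So $k=\lfloor n/h_2'\rfloor+r$, where $|r|$ is bounded by a constant depending only on $F$. Consequently there is a finite set $Y^0\subset Y$ such that, for large $n$, all elements of
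\[
N_n:=\{k_0,\ldots,n-1\}\setminus\{y[n]:y\in Y^0\}
\]
are regular. Let $Q_n$ be the projection onto $l^2(N_n)$. Then $(P_n-Q_n)\in\cI$. Since $\cI$ is an ideal which contains $\cG$,
\begin{equation} \label{step1}
\|\bA+\cI\|\le\limsup_{n\to\infty}\|Q_nf_nQ_n\|.
\end{equation}

{\em Step 2: The matrix near a regular index.} Let $k$ be regular and put $a:=\max\{h':h\in F,\ h(k)<n\}$. By (R1) and (R2), all $h\in F$ satisfy
\begin{equation} \label{dict}
h(k)\in\sZ^+\Longleftrightarrow h(k)\in\sZ,\qquad h(k)<n\Longleftrightarrow h'/a\le1.
\end{equation}
Write $\Psi(k):=\{h(k):h\in\Psi\}$. Then $h(k)\mapsto(h'/a,h(k))$ is a well defined injection from $\Psi(k)\cap\{0,\ldots,n-1\}$ into $Y_*$.

Take points $h_1(k),h_2(k)$ of this set, with $h_1,h_2\in\Psi$. By (\ref{word}) and (R1), the entry $\langle w_ne_{h_1(k)},e_{h_2(k)}\rangle$ is $1$ if
\[
g_wh_1=h_2,\qquad hh_1(k)\in\sZ^+\ \ (h\in F_w),\qquad hh_1(k)<n\ \ (h\in F_w^P),
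\]
and it is $0$ otherwise. By (\ref{symbol}), (\ref{dict}) and (R1), the same conditions decide the corresponding entry of $W_*(w)$. So the principal submatrix of $f_n$ over $\Psi(k)\cap\{0,\ldots,n-1\}$ is a principal submatrix of $W_*(f)$. Its norm is therefore at most $\|W_*(f)\|$.

{\em Step 3: Averaging.} Let $n$ be large. For $t\in\sQ$, let $Q_{n,t}$ be the projection onto $l^2(N_n\cap\Phi(t))$. If this set contains a point $k$, then it is contained in $\Psi(k)$. So Step 2 gives $\|Q_{n,t}f_nQ_{n,t}\|\le\|W_*(f)\|$ for all $t$.

A point $k\in N_n$ lies in $\Phi(t)$ exactly for the values $t=\phi^{-1}(k)$ with $\phi\in\Phi$, and by (R1) there are $|\Phi|$ of them. Hence $\sum_tQ_{n,t}=|\Phi|Q_n$, and the Cauchy--Schwarz inequality yields
\[
\Big\|\frac1{|\Phi|}\sum_tQ_{n,t}f_nQ_{n,t}\Big\|\le\|W_*(f)\|.
\]
By (\ref{folner}), at least $(1-\varepsilon)|\Phi|$ of the values $t=\phi^{-1}(k)$ also satisfy $g_w(k)\in\Phi(t)$. Therefore the matrix
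\[
Q_nw_nQ_n-\frac1{|\Phi|}\sum_tQ_{n,t}w_nQ_{n,t}
\]
has its entries in $[0,\varepsilon]$. It has at most one non-zero entry in each row and each column, so its norm is at most $\varepsilon$. Altogether,
\[
\|Q_nf_nQ_n\|\le\|W_*(f)\|+\varepsilon\sum_w|c_w|.
\]
Insert this into (\ref{step1}) and let $\varepsilon\to0$.
\end{pf}

We turn to the assertions of Theorem \ref{main}. Both sides of (\ref{norm}) are $C^*$-seminorms on $\cS(\cA_M)$, so it is enough to show that their kernels agree. The right-hand side is dominated by the left-hand side, by Proposition \ref{pWx} and the definition of $W$. If the right-hand side vanishes at $\bA$, then $W_*(\bA)=0$ by (\ref{ess}). So $\bA\in\cI$ by Proposition \ref{pkey}, and the left-hand side vanishes by Proposition \ref{pI}. This proves $(a)$.

We know that $\ker W_*=\cI\subset\cK$. Conversely, if $R_\eta\bA$ is compact, then the normalized traces of $A_{\eta(n)}^*A_{\eta(n)}$ tend to zero. Thus $\tau(\bA^*\bA)=0$, and $W_*(\bA)=0$ by Proposition \ref{ptrace}. This proves $(b)$. Assertion $(c)$ follows from $(a)$, $(b)$ and $\Theta(\cI)=\cL$, since restriction maps $C(\sZ_M,K(l^2(Y)))$ onto $C(X_\eta,K(l^2(Y)))$. \hfill\qed

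\subsection{Some consequences of Theorem \ref{main}}
Put $\widehat W_x:=W\oplus W_x$. Applying the theorem to all $\eta$ which converge to $x$, we get
\begin{equation} \label{lim}
\lim_{n\to x}\|A_n\|=\|\widehat W_x(\bA)\|\qquad(\bA\in\cS(\cA_M),\ x\in\sZ_M).
\end{equation}
We denote the singular values of $A_n$ by $s_1(A_n)\le\ldots\le s_n(A_n)$.

\paragraph{Stability.} The following criterion requires no uniform bound for the inverses.

\begin{theo} \label{tstab}
Let $\bA\in\cS(\cA_M)$. Then $R_\eta\bA$ is stable if and only if $W(\bA)$ and all $W_x(\bA)$ with $x\in X_\eta$ are invertible. If $\widehat W_x(\bA)$ is invertible for some $x$, then $\bA$ is stable along the positive integers in some residue class containing $x$.
\end{theo}
\begin{pf}
Necessity follows from Theorem \ref{main} $(a)$. Let $\widehat W_x(\bA)$ be invertible. Formula (\ref{lim}), applied to $\|\bA\|^2D(I)-\bA^*\bA$, gives
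\[
\lim_{n\to x}s_1(A_n)=\|\widehat W_x(\bA)^{-1}\|^{-1}>0,
\]
which proves the last assertion. If this holds for all $x\in X_\eta$, then finitely many of the residue classes so obtained cover $X_\eta$. Their union contains all but finitely many $\eta(n)$.
\end{pf}

\paragraph{Fractality.} We can now list all fractal restrictions.

\begin{theo} \label{tfrac}
Let $\cB$ be a $C^*$-algebra with $\cO_M\subseteq\cB\subseteq\cA_M$. Then $\cS_\eta(\cB)$ is fractal if and only if $\eta$ converges in $\sZ_M$.
\end{theo}
\begin{pf}
If $\eta$ converges, then so does $\|A_{\eta(n)}\|$ for each $\bA$, by (\ref{lim}). This implies fractality. Otherwise $X_\eta$ contains points $x_1\ne x_2$ with $x_1\ne0$. Choose a residue class $C$ which contains $x_1$ but neither $x_2$ nor $0$. By Lemma \ref{lrank}, $R_\eta\bE_C\in\cS_\eta(\cO_M)$. Infinitely many entries of this sequence vanish, and infinitely many have norm $1$.
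\end{pf}

For instance, $\eta(n)=n!$ gives a fractal discretization of the algebra generated by the Toeplitz algebra and all Cuntz algebras.

\paragraph{Spectral approximation.} Consider a sequence in a unital fractal algebra. The sets of singular values and the $\varepsilon$-pseudospectra of its entries converge in the Hausdorff metric to those of its coset modulo zero sequences, and so do the spectra if the entries are self-adjoint \cite[Theorems 3.20, 3.23 and 3.33]{HRS}. Hence, for $\bA\in\cS(\cA_M)$, these sets converge as $n\to x$ to the corresponding sets of the operator $\widehat W_x(\bA)$.

The distribution of the eigenvalues does not depend on $x$. Let $\bA$ be self-adjoint and $\varphi\ge0$ continuous. By Proposition \ref{ptrace} and Theorem \ref{main} $(b)$, $\tau(\varphi(\bA))$ vanishes exactly when $\varphi(W_*(\bA))=0$. So the normalized eigenvalue counting measures of the $A_n$ converge weakly, along the full sequence, to a measure whose support is the spectrum of $W_*(\bA)$. Related limit theorems for multiplicative Toeplitz and multi-Toeplitz matrices are in \cite{NP,JM}.

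\paragraph{Fredholm properties.} The small singular values are either bounded in number or make up a positive proportion of all singular values.

\begin{theo} \label{tfred}
Let $\bA\in\cS(\cA_M)$.\\[1mm]
$(a)$ For every $\eta$, the sequence $R_\eta\bA$ is Fredholm if and only if $W_*(\bA)$ is invertible.\\[1mm]
$(b)$ Let $W_*(\bA)$ be invertible and $x\in\sZ_M$. Then $\widehat W_x(\bA)$ is a Fredholm operator. With $k:=\dim\ker\widehat W_x(\bA)$ and $s_0:=0$,
\[
\lim_{n\to x}s_k(A_n)=0,\qquad\liminf_{n\to x}s_{k+1}(A_n)>0.
\]
$(c)$ If $W_*(\bA)$ is not invertible, then for each $\varepsilon>0$ there is a $c>0$ such that $A_n$ has at least $cn$ singular values below $\varepsilon$ for all large $n$.
\end{theo}
\begin{pf}
Assertion $(a)$ follows from Theorem \ref{main} $(b)$. Put $\varphi_\delta(t):=\max\{0,1-t/\delta\}$ for $t\ge0$.

In the situation of $(b)$, $\bA$ is invertible modulo $\cI$, and $\widehat W_x(\cI)$ consists of compact operators. So $\widehat W_x(\bA)$ is Fredholm. For all small $\delta>0$, the operator $\widehat W_x(\varphi_\delta(\bA^*\bA))$ is then the projection onto its kernel. Choose projections $K$ and $L$ with finite matrices such that $K\oplus L$ has distance less than $1/2$ from this projection, and regard $L$ as a constant function. For large $n$, the $n$th entry of $J(K,L)$ is a projection of rank $k$. By (\ref{lim}), its distance from $\varphi_\delta(A_n^*A_n)$ is less than $1/2$ for $n$ near $x$. For these $n$, exactly $k$ eigenvalues of $A_n^*A_n$ lie below $\delta/2$. Since $\delta$ can be arbitrarily small, $(b)$ follows.

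In $(c)$, after replacing $\bA$ by $\bA^*$ if necessary, $W_*(\bA^*\bA)$ is not invertible. Then $\tau(\varphi_{\varepsilon^2}(\bA^*\bA))>0$ by Proposition \ref{ptrace}, which gives the assertion.
\end{pf}

\section{The algebras $\cS_\eta(\cO_M)$} \label{s5}
\subsection{Identification of the compact sequences}
Let $\cI_M:=\cI\cap\cS(\cO_M)$. By Theorem \ref{main}, this is the ideal of all compact sequences in $\cS(\cO_M)$.

\begin{lemma} \label{lnocomp}
$\cO_M$ is the closed span of the products $S_{p,i}S_{q,j}^*$, and it contains no compact operator other than $0$.
\end{lemma}
\begin{pf}
One has $S_{q,j}S_{p,i}=S_{pq,\,qi+j}$. Inserting $I=\sum_lS_{pq,l}S_{pq,l}^*$ between the factors of $S_{q,j}^*S_{p,i}$ therefore turns this product into a sum of terms $S_{p,i_1}S_{q,j_1}^*$. This gives the first assertion.

Choose a F\o lner sequence $(\Phi_m)$ in the infinite abelian group $H$. After multiplying by common denominators, $\Phi_m\subset M$. The unit vectors $u_m:=|\Phi_m|^{-1/2}\sum_{k\in\Phi_m}e_k$ tend weakly to zero, and $\|S_{p,0}u_m-u_m\|\to0$ for $p\in M$. Applying $S_{p,i}^*$ gives $\|S_{p,i}^*u_m-\delta_{i0}u_m\|\to0$. Since also $S_{p,i}^*e_0=\delta_{i0}e_0$, the first assertion implies
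\[
\langle Au_m,u_m\rangle\to\langle Ae_0,e_0\rangle\quad\mbox{for all }A\in\cO_M.
\]
If $K\in\cO_M$ is compact, take $A=S_{q,j}^*KS_{q,k}$ with $q>j,k$ to get $\langle Ke_k,e_j\rangle=0$.
\end{pf}

Define subsets $Z_x$ of $Y$ by $Z_x:=Y$ for $x\in\sZ_M\setminus\sZ$, by $Z_0:=\emptyset$, and for the remaining integers by
\[
Z_x:=\{y\in Y:y[x]\ge0\}\ \mbox{ if }x>0,\qquad Z_x:=\{y\in Y:y[x]<0\}\ \mbox{ if }x<0.
\]
We regard $K(l^2(Z_x))$ as a corner of $K(l^2(Y))$.

\begin{prop} \label{pIM}
$\Theta(\cI_M)$ consists of all pairs $(0,L)\in\cL$ with $L(x)\in K(l^2(Z_x))$ for every $x$. Moreover, $W_x(\cI_M)=K(l^2(Z_x))$.
\end{prop}
\begin{pf}
Let $\bA\in\cI_M$. Then $W(\bA)=0$ by Lemma \ref{lnocomp}. Let $x$ be an integer and $y=(a,r)\in Y\setminus Z_x$. There are two cases:
\[
\mbox{(i)}\ \ x\ge0\mbox{ and }y[x]<0,\qquad\mbox{(ii)}\ \ x\le0\mbox{ and }y[x]\ge0.
\]
For fixed $a$, the values of $r$ belonging to the same case form a half-line in $\sZ$.

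Let $w$ be a Cuntz word. The condition $F_wy_x\subseteq\Gamma_x$ is periodic in $r$. Assume that it holds. The maps $t\mapsto pt+i$ with $0\le i<p$ preserve both $\sZ^+$ and $\sZ\setminus\sZ^+$. So the integers $hy_x(x)$, $h\in F_w$, are all negative in case (i) and all non-negative in case (ii). A map $g$ of slope $1$ satisfies $g(0)=g(x)-x$. Hence $hy_x\in Y_x$ means $h'a\le1$ in case (i) and $h'a<1$ in case (ii), and neither condition involves $r$.

By (\ref{model}), the diagonal of $W_x((w_n))$ is therefore periodic along our half-line. So the diagonal of $W_x(\bA^*\bA)$ is a uniform limit of periodic sequences there. It also tends to zero, by compactness, and thus vanishes. Hence $W_x(\bA)\delta_y=0$. The same holds for $\bA^*$, so $W_x(\bA)\in K(l^2(Z_x))$.

For the converse, let $x\in\sZ_M$ and $y=(a,r)\in Z_x$. Put $d:=\lfloor r/a\rfloor$. We claim that
\[
x+l\ne0\quad\mbox{for all integers $l$ with}\quad\min\{-1,d\}<l\le\max\{-1,d\}.
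\]
This is clear if $x\notin\sZ$. If $x\in\sZ$, then $y[x]\ge0$ is equivalent to $x+d\ge0$. So $y\in Z_x$ forces $x-1$ and $x+d$ to be both negative or both non-negative, and the claim follows.

Write $a=p/q$ with $p,q\in M$, where $q$ is so divisible that it divides neither $x$ nor any of these $x+l$. For $n\equiv x\pmod q$ we get
\[
\lfloor y[n]/p\rfloor=\lfloor(n+d)/q\rfloor=\lfloor(n-1)/q\rfloor.
\]
The remainders $i$ of $y[n]$ modulo $p$ and $j$ of $n-1$ modulo $q$ are the same for all these $n$. Hence $S_{p,i}S_{q,j}^*e_{n-1}=e_{y[n]}$. By Lemma \ref{lrank},
\[
(\chi_C(n)E_{y[n],n-1})=D(S_{p,i}S_{q,j}^*)\,\bE_C\in\cI_M
\]
for all residue classes $C\subseteq x+q\sZ_M$. Multiplying one such sequence by the adjoint of another, we see that for $y,z\in Z_x$ the ideal $\cI_M$ contains $(\chi_C(n)E_{z[n],y[n]})$ for all residue classes $C$ in some neighborhood of $x$. This proves $W_x(\cI_M)=K(l^2(Z_x))$.

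Finally, let $L$ be as in the proposition. It is the uniform limit of its compressions to finite subsets of $Y$. Each entry $L_{zy}$ vanishes at $x$ unless $y,z\in Z_x$. Covering the compact set $\{|L_{zy}|\ge\varepsilon\}$ by the neighborhoods just found, we approximate $L_{zy}$ uniformly by linear combinations of the admissible $\chi_C$. Since $\Theta(\cI_M)$ is closed, it contains $(0,L)$.
\end{pf}

\subsection{Stability}
For $\cO_M$, the strong limit can be dropped from Theorem \ref{main}.

\begin{theo} \label{tcuntz}
For every $\eta$ and every $\bA\in\cS(\cO_M)$,
\[
\limsup_{n\to\infty}\|A_{\eta(n)}\|=\sup_{x\in X_\eta}\|W_x(\bA)\|,
\]
and $R_\eta\bA$ is stable if and only if $W_x(\bA)$ is invertible for all $x\in X_\eta$. If $\eta$ converges to $x$, then $W_x$ induces a $^*$-isomorphism from $\cS_\eta(\cO_M)/\cG_\eta$ onto $W_x(\cS(\cO_M))$. If $x=0$, the same holds with $W_*$ in place of $W_0$.
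\end{theo}
\begin{pf}
On $\cS(\cO_M)$, formula (\ref{ess}) and Propositions \ref{pkey} and \ref{pIM} give
\begin{equation} \label{kernels}
\ker W_x\subseteq\ker W_*=\cI_M=\ker W_0\subseteq\ker W.
\end{equation}
Now apply Theorems \ref{main} and \ref{tstab}.
\end{pf}

\begin{remark}
Let $M$ consist of the powers of $N$. Roch's algebra $\cT_N$ acts on $l^2(\sZ^+,l^2(\sZ^+))$. It is generated by the block matrices $\Sigma_i$ which have $S_{N,i}$ on the first superdiagonal and zeros elsewhere.

The vectors $\delta_{(N^{-j},-1-r)}$ with $j,r\ge0$ span a reducing subspace for $W_*(\cS(\cO_N))$, and by (\ref{symbol}) the sequence $D(S_{N,i})$ acts there as $\Sigma_{N-1-i}$. Restriction to this subspace is injective. Indeed, the diagonal of $W_*(\bA^*\bA)$ is a uniform limit of functions which are periodic in the second variable, so it vanishes if it vanishes for negative values of that variable. Hence $\cS_\eta(\cO_N)/\cG_\eta\cong\cT_N$ for every $\eta$ which tends to $0$ $N$-adically. For $\eta(n)=N^n$ this is the isomorphism of \cite[Theorem 6.8]{R1}. \hfill\qed
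\end{remark}

From (\ref{kernels}) and Theorems \ref{tstab} and \ref{tfred} $(a)$ we read off the following.

\begin{coro} \label{cprog}
For $\bA\in\cS(\cO_M)$, the following are equivalent:\\[1mm]
$(a)$ $\bA$ has a stable subsequence;\\
$(b)$ $W_0(\bA)$ is invertible;\\
$(c)$ $\bA$ is a Fredholm sequence;\\
$(d)$ $(A_{qn})_{n\ge1}$ is stable for some $q\in M$.
\end{coro}

So the condition which \cite{R1} found for stability along the powers of $N$ already gives stability along an arithmetic progression. The next result shows that nothing more can be said about the set of bad points $x$, even for plain finite sections. It uses products of plane rotations, as in the five-diagonal matrices of \cite{CMV}.

\begin{prop}
Let $\varphi:\sZ_M\to[0,1]$ be continuous with $\varphi(0)=1$. There is a unitary $U\in\cO_M$ such that $P_nUP_n$ has the singular values $\varphi(n),1,\ldots,1$ for every $n$. The sets
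\[
\{x\in\sZ_M:W_x(D(A))\mbox{ is not invertible}\},\qquad A\in\cO_M,
\]
are precisely $\sZ_M$ and the closed subsets of $\sZ_M$ which do not contain $0$.
\end{prop}
\begin{pf}
Fix $p\in M$ with $p\ge2$. For $0\le i<p$, let $U_i$ act on each of the planes spanned by $e_{k-1},e_k$, where $k\ge1$ and $k\equiv i\pmod p$, as the rotation by $\arccos\varphi(k)$. Let it fix the other basis vectors. With $\chi$ the characteristic function of $i+p\sZ_M$, the functions $\alpha:=\chi\cdot(\varphi-1)$ and $\beta:=\chi\sqrt{1-\varphi^2}$ vanish at $0$, and
\[
U_i=I+\operatorname{diag}(\alpha(k)+\alpha(k+1))_{k\ge0}+B-B^*,\qquad Be_{k-1}:=\beta(k)e_k.
\]
The diagonal term is a norm limit of linear combinations of projections $S_{q,c}S_{q,c}^*$. Since $\beta(0)=0$, the operator $B$ is a norm limit of linear combinations of the $S_{q,c}S_{q,c-1}^*$ with $0<c<q$. Thus $U:=U_0\cdots U_{p-1}\in\cO_M$.

All factors commute with $P_n$, except the one with $i\equiv n\pmod p$. For that one, $P_nU_iP_n$ is the direct sum of a unitary matrix and the number $\varphi(n)$. This proves the first assertion.

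By Theorem \ref{tcuntz}, $W_x(D(U))$ is invertible exactly when $\varphi(x)\ne0$. So every closed set not containing $0$ occurs, and $A=0$ gives $\sZ_M$. Theorem \ref{tstab} and (\ref{kernels}) exclude all other sets.
\end{pf}

\subsection{Ideals and isomorphism classes}
Put $\cT_M:=W_*(\cS(\cO_M))$. For an interval $\Delta$ and a set $R\subseteq\sZ$, let $\Pi(\Delta,R)$ be the projection of $l^2(Y_*)$ onto the closed span of the $\delta_{(a,r)}$ with $a\in\Delta$ and $r\in R$. Write $\Pi(\Delta):=\Pi(\Delta,\sZ)$. For $\Delta\subseteq(0,1]$ and $B_j:=W_*(D(S_{p,i}S_{q,j}^*))$, formula (\ref{symbol}) gives
\begin{equation} \label{move}
\sum_{j=0}^{q-1}B_j^*\,\Pi(\Delta,i+p\sZ)\,B_j=\Pi\Big(\frac qp\,\Delta\Big).
\end{equation}
The projection $\Pi((0,1],i+p\sZ)=W_*(D(S_{p,i}S_{p,i}^*))$ lies in $\cT_M$. By (\ref{move}), so do all projections
\begin{equation} \label{box}
\Pi((b,c],i+p\sZ)\qquad(b\in H\cup\{0\},\ c\in H,\ b<c\le1,\ p\in M).
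\end{equation}
Let $\cC_M$ be the closed ideal of $\cT_M$ generated by the $\Pi((b,1])$ with $b\in H$, $b<1$. For the powers of $N$, the following proposition is due to Roch \cite{R1}. We use the compression argument familiar from \cite{Cun}.

\begin{prop} \label{psimple}
The closed ideals of $\cT_M$ are $\{0\}\subsetneq\cC_M\subsetneq\cT_M$. In particular, $\cC_M$ is simple.
\end{prop}
\begin{pf}
Let $\cR$ be a closed ideal. Suppose first that it contains a projection (\ref{box}). Then it contains the smaller projections with $p$ replaced by $ps$, $s\in M$. Every $d\in H$ has the form $q/(ps)$, so (\ref{move}) gives $\Pi((db,dc])\in\cR$ for all $d\in H$. If $b=0$, then $I\in\cR$. If $b>0$, adding these projections gives $\Pi(((b/c)^m,1])\in\cR$ for all $m$, whence $\cC_M\subseteq\cR$.

Now let $\cR\ne\{0\}$. Some $B\in\cR$ has the diagonal entry $1$ at some point $(c,r)$. Choose a polynomial $f$ with $\|B-W_*(f)\|<1/3$, and choose $b,q$ as in (\ref{const}). The constant value $\lambda$ in (\ref{const}) satisfies $|\lambda-1|<1/3$.

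Take $i\equiv r\pmod q$ which is fixed by none of the maps $g_w\ne\iota$ belonging to $f$. If $g_w(t)=(\alpha t+\beta)/\gamma$ with integers $\alpha,\beta,\gamma$ and $p>|\alpha i+\beta-\gamma i|$, then $g_w$ maps no point of $i+p\sZ$ into $i+p\sZ$. Choose a multiple $p\in M$ of $q$ which is that large for all these $w$, and put $E:=\Pi((b,c],i+p\sZ)$. By (\ref{symbol}), $EW_*(f)E=\lambda E$, so $\|EBE-E\|<2/3$. Hence $EBE$ is invertible in $E\cT_ME$, and $E\in\cR$. Thus $\cC_M\subseteq\cR$.

It remains to study the ideals above $\cC_M$. The matrix of $f[\Gamma_0,\Gamma_0]$ is given by (\ref{symbol}) without the condition $a\le a_w$. It is invariant under $(a,r)\mapsto(da,r)$ for $d\in H$, and it agrees with $W_*(f)$ on the range of $\Pi((0,c])$ if $c\le\min_wa_w$. So $W_*(f)\mapsto f[\Gamma_0,\Gamma_0]$ extends to a unital $^*$-homomorphism $\pi$ with
\[
\|\pi(B)\|=\lim_{c\to0}\|B\,\Pi((0,c])\|.
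\]
This formula shows that the kernel of $\pi$ in $\cT_M$ is $\cC_M$, which is therefore a proper ideal. If $\cR\not\subseteq\cC_M$, then $\pi(B)$ has a diagonal entry $1$ for some $B\in\cR$. We repeat the above argument with $b=0$ and $c=\min_wa_w$, and obtain $I\in\cR$.
\end{pf}

For a closed set $X\subseteq\sZ_M$ with $0\in X$, put
\[
\cI(X):=\{\bA\in\cS(\cO_M):W_x(\bA)=0\mbox{ for all }x\in X\}.
\]
These ideals are pairwise different by Lemma \ref{lrank}, and $\cI(\{0\})=\cI_M$. By Theorem \ref{tcuntz} and (\ref{kernels}),
\begin{equation} \label{quot}
\cS_\eta(\cO_M)/\cG_\eta\cong\cS(\cO_M)/\cI(X_\eta\cup\{0\}).
\end{equation}
So the next theorem gives the closed ideals of all these algebras.

\begin{theo} \label{tideals}
The proper closed ideals of $\cS(\cO_M)$ which contain $\cG$ are the ideals $\cI(X)$ and the quasicommutator ideal $\cJ$. One has $\cI_M\subset\cJ$ and $W_*(\cJ)=\cC_M$.
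\end{theo}
\begin{pf}
By Propositions \ref{pI} and \ref{pIM}, $\cI_M/\cG$ is a hereditary subalgebra of $C(\sZ_M,K(l^2(Y)))$, and its elements vanish at $0$. The closed ideals of a hereditary subalgebra are its intersections with the closed ideals of the ambient algebra \cite[Theorem 3.2.7]{Mur}. In our case the latter are given by vanishing on closed sets. So the closed ideals between $\cG$ and $\cI_M$ are the $\cI(X)$.

Let $\cR\supseteq\cG$ be a closed ideal which is not contained in $\cI_M$, and write $\cR\cap\cI_M=\cI(X)$. By Proposition \ref{psimple}, $W_*(\cR)\supseteq\cC_M$. Fix $p\in M$ with $p\ge2$ and put
\[
\bB:=D(I)-D(S_{p^2,0}^*)D(S_{p^2,0}).
\]
Then $W_*(\bB)=\Pi((p^{-2},1])$, so $\bB\in\cR+\cI_M$.

Suppose that $X$ contains a point $x\ne0$. From $W_x(\cR)W_x(\cI_M)=\{0\}$ and Proposition \ref{pIM} we see that $W_x(\cR)$ annihilates $l^2(Z_x)$. So $W_x(\bB)$ is compact on $l^2(Z_x)$. But $W_x(\bB)$ fixes all vectors $\delta_{(1/p,r)}$, and infinitely many of them lie in $l^2(Z_x)$. This contradiction shows that $X=\{0\}$, i.e., $\cR\supset\cI_M$.

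If $\cR$ is proper, it is therefore the preimage of $\cC_M$ under $W_*$. This applies to $\cR=\cJ$, since $\bB\in\cJ\setminus\cI_M$.
\end{pf}

The last step of the following proof counts ranks modulo $q$. This idea comes from the computation of the extension groups of UHF-algebras \cite{PP}.

\begin{theo} \label{tclass}
The $C^*$-algebras $\cS_\eta(\cO_M)/\cG_\eta$ and $\cS_\zeta(\cO_M)/\cG_\zeta$ are isomorphic if and only if $X_\eta\cup\{0\}=X_\zeta\cup\{0\}$.
\end{theo}
\begin{pf}
The condition is sufficient by (\ref{quot}). By Theorem \ref{tideals}, the quotients of $\cS_\eta(\cO_M)/\cG_\eta$ which have exactly two non-trivial closed ideals are the algebras $\cS(\cO_M)/\cI(\{0,x\})$ with $x\in X_\eta\setminus\{0\}$. For the necessity we may therefore assume that $\eta$ and $\zeta$ converge to non-zero points $x_1$ and $x_2$. Given an isomorphism $\theta$, we must show that $x_1=x_2$.

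The first algebra has a smallest non-zero closed ideal, which $W_{x_1}$ identifies with $K(l^2(Z_{x_1}))$. The coset $e_\eta$ of $R_\eta(E_{n-1,n-1})$ belongs to the algebra by Lemma \ref{lrank}, and it is a minimal projection of this ideal. The same holds for $e_\zeta$. So $\theta(e_\eta)$ is Murray--von Neumann equivalent to $e_\zeta$.

Let $q\in M$ and $x_1\equiv c\pmod q$ with $0\le c<q$. For $n=qm+c$ one has $P_nS_{q,q-1}^*P_nS_{q,q-1}P_n=P_m$. The $q$ partial isometries $P_nS_{q,i}P_m$ have the initial projection $P_m$, and their range projections add up to $P_{qm}$. The $c$ partial isometries $P_nS_{q,i}S_{q,c-1}^*E_{n-1,n-1}$, $0\le i<c$, have the initial projection $E_{n-1,n-1}$, and their range projections add up to $P_n-P_{qm}$. So the identity of the first algebra is the orthogonal sum of $q$ mutually equivalent projections and of $c$ projections equivalent to $e_\eta$. Applying $\theta$ gives such a decomposition in the second algebra, with $e_\zeta$ in place of $e_\eta$.

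Every projection in $\cF_\zeta/\cG_\zeta$ lifts to a sequence of projections, whose ranks are uniquely determined for large $n$. These ranks are additive on orthogonal sums and invariant under equivalence. Hence $\zeta(n)\equiv c\pmod q$ for large $n$. Since $q$ was arbitrary, $x_1=x_2$.
\end{pf}

\subsection{A quasicommutator ideal which is not AF}
For $\cO_N$ and $\eta(n)=N^n$, the quasicommutator ideal is, modulo $\cG_\eta$, a corner of the tensor product of an AF-algebra with the compact operators. At the end of \cite[Section 6.4]{R1} it is asked whether this is the general pattern for irreducible ideals of fractal algebras. Such corners are AF-algebras and hence have torsion-free $K_0$-groups. The pattern already fails for two Cuntz algebras taken together.

\begin{theo}
Let $M=\{3^i5^j:i,j\ge0\}$ and $\eta(n)=15^n$. Then $\cS_\eta(\cO_M)$ is fractal. Its quasicommutator ideal, taken modulo $\cG_\eta$, is simple, and the $K_0$-group of this ideal contains an element of order $2$.
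\end{theo}
\begin{pf}
Since $\eta$ converges to $0$, the algebra is fractal by Theorem \ref{tfrac}. By Theorems \ref{tcuntz} and \ref{tideals}, the ideal in question is isomorphic to the simple algebra $\cC_M$.

Put $u:=\Pi((1/3,1])$ and $v:=\Pi((1/5,1])$. For $b\in H$, $b<1$ and $p\in M$, the partial isometries $W_*(D(S_{p,i}))\,\Pi((b/p,1/p])$ show that
\[
[\Pi((b,1])]=p\,[\Pi((b/p,1/p])]\quad\mbox{in }K_0(\cC_M).
\]
Splitting the interval $(1/15,1]$ first at $1/3$ and then at $1/5$, we get
\[
15[u]+5[v]=15\,[\Pi((1/15,1])]=15[v]+3[u].
\]
Thus $\xi:=6[u]-5[v]$ satisfies $2\xi=0$. To see that $\xi\ne0$, we write $l^2(Y_*)=l^2(H\cap(0,1])\otimes l^2(\sZ)$ and use known results on each factor.

On the first factor, let $\Lambda_d$ be the compression of $\delta_a\mapsto\delta_{da}$. Let $\cD$ be the $C^*$-algebra generated by all $\Lambda_d$ with $d\in H$, and let $\cD_0$ be its commutator ideal. Since $\log3/\log5$ is irrational, $\cD$ is the Toeplitz algebra of a half-plane in $\sZ^2$ with irrational slope. The quotient $\cD/\cD_0$ is $C(\sT^2)$, and the isometries $\Lambda_{1/3},\Lambda_{1/5}$ correspond to the coordinate functions \cite{Dou}. Moreover, $K_0(\cD)=\sZ[I]$ and $K_1(\cD)=0$; see \cite{JiK}, or \cite{CEL} for quasi-lattice ordered groups in general. By the six-term sequence, the index map $K_1(C(\sT^2))\to K_0(\cD_0)$ is an isomorphism. So $K_0(\cD_0)$ is freely generated by the classes of
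\[
u_0:=I-\Lambda_{1/3}\Lambda_{1/3}^*\quad\mbox{and}\quad v_0:=I-\Lambda_{1/5}\Lambda_{1/5}^*.
\]

On the second factor, let $\cQ$ be the $C^*$-algebra generated by the isometries $\widetilde S_{p,i}:\delta_r\mapsto\delta_{pr+i}$ with $p\in M$ and $i\in\sZ$. This is the algebra $\cQ_{\{3,5\}}$ of \cite{BOS}. It is separable and nuclear and satisfies the UCT, and by the main theorem of \cite{BOS},
\[
(K_0(\cQ),[I])\cong(\sZ^2\oplus\sZ/2\sZ,\,(0,1)).
\]

By (\ref{symbol}), $W_*(D(S_{p,i}S_{q,j}^*))=\Lambda_{p/q}\otimes\widetilde S_{p,i}\widetilde S_{q,j}^*$. These operators generate $\cT_M$ by Lemma \ref{lnocomp}, so $\cT_M\subseteq\cD\otimes\cQ$. Further, $u=u_0\otimes I$ and $v=v_0\otimes I$. Since $u$ generates the ideal $\cC_M$, we get $\cC_M\subseteq\cD_0\otimes\cQ$. By the K\"unneth theorem \cite[Theorem 23.1.3]{Bla}, the natural map
\[
K_0(\cQ)\oplus K_0(\cQ)\cong K_0(\cD_0)\otimes K_0(\cQ)\to K_0(\cD_0\otimes\cQ)
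\]
is injective. It sends the non-zero element $(6[I],-5[I])=(0,[I])$ to the image of $\xi$. Hence $\xi\ne0$.
\end{pf}

\end{document}
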